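\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\title{Realizability of the Lorentzian $(l,k)$-Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Tate and Visser [\texttt{arXiv:1110.5694}] showed that the $n$ time-like edges of a Lorentzian $(n,1)$ simplex can be given arbitrary lengths. Beyond $1+1$ dimensions a causal triangulation also contains other $(l,k)$ simplices, and these are constrained. In this article we solve the constraints for all $l$ and $k$. The realizable time-like edge lengths are parametrized by $n$ free numbers together with an $(l-1)\times(k-1)$ matrix of norm less than one. For the $(n,1)$ simplex the matrix is absent.

We then turn to complete triangulations. Between two fixed spatial slices, the configurations whose intermediate slices are space-like form a convex set. It has exactly $N_0-1+b_1$ unconstrained directions, where $N_0$ is the number of vertices and $b_1$ is the first Betti number of space. We deduce that in every dimension the path integral over this set, weighted by the cosmological term, converges and has finite moments, and we find its exact scaling at small cosmological constant. In $2+1$ dimensions we also show that the entire configuration space is contractible.
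\end{abstract}

\section{Introduction}

The model of Lorentzian Fixed Triangulations (LFT), introduced by Tate and Visser in reference \cite{LFT}, is tractable in $1+1$ dimensions because its triangles obey no triangle inequality. In reference \cite{TV} the same authors showed that one building block keeps this property in every dimension $n$. This is the $(n,1)$ simplex, in which a Euclidean base is joined to a single apex by time-like edges. For the other $(l,k)$ simplices, such as the $(2,2)$ tetrahedron and the $(3,2)$ simplex of $3+1$ dimensions, they explained where the constraints come from but did not solve them. These simplices cannot be avoided, since for $n\geq3$ an $(n,1)$ simplex and a $(1,n)$ simplex in the same slab never share an $(n-1)$-face.

Later work has supplied general tests of realizability, through the signed squared volumes of all sub-simplices \cite{ADP,Jia} or through the signature of the Gram matrix \cite{AB}. Borissova, Dittrich, Qu, and Schiffer \cite{BDQS3,BDQS4} determined when a single edge, or the edges at a single vertex, can become large. They found finite expectation values for the oscillatory Regge integrals associated with certain Pachner moves. Dittrich and Padua-Arg\"uelles \cite{DP} recently gave an algorithm for generating realizable geometries, since randomly chosen lengths rarely pass the tests. To our knowledge, none of this work describes the set of solutions for a general $(l,k)$ simplex, or for an arbitrary causal triangulation.

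In this article we will parametrize all realizable $(l,k)$ simplices, in any dimension, and recover the theorem of \cite{TV} as the case $k=1$. We will also obtain a sharp bound on how much the time-like edges may differ while realizability remains automatic. We then count the unconstrained directions for a whole triangulation with space-like intermediate slices, and use the count to control the integral over its time-like edges.

\section{Realizability of arbitrary simplices}\label{sec:generic}

Consider an $n$-simplex, $n\geq2$, with prescribed squared edge lengths $D^2_{ab}$, which are negative for time-like edges. We call it \emph{realizable} if its vertices can be placed at affinely independent points of Minkowski space $\mathbb{R}^{n-1,1}$ with these squared separations.

Place the vertices at any affinely independent points $v_0,\dots,v_n$ of $\mathbb{R}^n$. There is exactly one quadratic form $Q$ with $Q(v_a-v_b)=D^2_{ab}$. Its bilinear form is
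\begin{equation}
Q(v_a-v_0,\,v_b-v_0)=\tfrac12\left(D^2_{a0}+D^2_{b0}-D^2_{ab}\right),
\end{equation}
so $Q$ depends linearly on the squared lengths. By Sylvester's law of inertia, the simplex is realizable if and only if $Q$ has $n-1$ positive eigenvalues and one negative eigenvalue. (This is Proposition 1 of \cite{AB}. The Euclidean version goes back to Schoenberg \cite{Schoenberg}.) We shall use two consequences.
\begin{itemize}
\item If some edge is time-like, and $Q$ is positive definite on some hyperplane, then the simplex is realizable.
\item The Lorentzian volume $V$ and the coordinate volume $V_0$ are related by
\begin{equation}\label{eq:vol0}
V^2=-V_0^2\,\det Q .
\end{equation}
The right-hand side is the Lorentzian Cayley--Menger expression of \cite{TV}.
\end{itemize}

\section{Realizability of the Lorentzian $(l,k)$ simplex}\label{sec:lk}

An $(l,k)$ simplex, with $l+k=n+1$, consists of two non-degenerate Euclidean simplices $A=\langle a_1\cdots a_l\rangle$ and $B=\langle b_1\cdots b_k\rangle$, together with $lk$ time-like edges joining them. We regard $A$ and $B$ as given, and write
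\begin{equation}
\tau_{ij}=T_{ij}^2=-D^2(a_i,b_j)>0 .
\end{equation}
Realize $A$ by vectors $\alpha_i\in\mathbb{R}^{l-1}$ with $\sum_i\alpha_i=0$, and $B$ by vectors $\beta_j\in\mathbb{R}^{k-1}$ with $\sum_j\beta_j=0$. Every function on the vertices of a simplex is the restriction of a unique affine function. Applying this to both indices of $\tau_{ij}+|\alpha_i|^2+|\beta_j|^2$, we can write, in exactly one way,
\begin{equation}\label{eq:decomp}
\tau_{ij}=h-|\alpha_i|^2-|\beta_j|^2+2\,u\cdot\alpha_i-2\,v\cdot\beta_j+2\,\alpha_i^TM\beta_j .
\end{equation}
Here $h$ is a number, $u\in\mathbb{R}^{l-1}$, $v\in\mathbb{R}^{k-1}$, and $M$ is an $(l-1)\times(k-1)$ matrix. Explicitly, put $\tilde\tau_{ij}=\tau_{ij}+|\alpha_i|^2+|\beta_j|^2$, $I_A=\sum_i\alpha_i\alpha_i^T$, and $I_B=\sum_j\beta_j\beta_j^T$. Then
\begin{align}
h&=\frac1{lk}\sum_{ij}\tilde\tau_{ij}, &
M&=\frac12\,I_A^{-1}\Big(\sum_{ij}\tau_{ij}\,\alpha_i\beta_j^T\Big)I_B^{-1},\nonumber\\
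u&=\frac1{2k}\,I_A^{-1}\sum_{ij}\tilde\tau_{ij}\,\alpha_i, &
v&=-\frac1{2l}\,I_B^{-1}\sum_{ij}\tilde\tau_{ij}\,\beta_j .\label{eq:invert}
\end{align}
Note that $h>0$. Note also that $M$ is linear in $\tau$, and vanishes precisely when $\tau_{ij}$ is a function of $i$ plus a function of $j$.

Use coordinates $(X,Y,t)$ on $\mathbb{R}^{l-1}\oplus\mathbb{R}^{k-1}\oplus\mathbb{R}$, and place $a_i$ at $(\alpha_i,0,0)$ and $b_j$ at $(0,\beta_j,1)$. The form
\begin{equation}\label{eq:Q}
Q(X,Y,t)=|X|^2+|Y|^2+2X^TMY+2t\,(u\cdot X+v\cdot Y)-h\,t^2
\end{equation}
gives the correct lengths to the edges of $A$ and $B$. By \eqref{eq:decomp} it also satisfies $Q(-\alpha_i,\beta_j,1)=-\tau_{ij}$, so it is the form of section \ref{sec:generic}. Now define
\begin{equation}
f=\frac{u}{\sqrt h},\qquad g=\frac{v}{\sqrt h},\qquad F=(I+ff^T)^{1/2},\qquad G=(I+gg^T)^{1/2},
\end{equation}
and
\begin{equation}\label{eq:K}
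K=F^{-1}\,(M+fg^T)\,G^{-1}.
\end{equation}
Completing the square in $t$ gives
\begin{align}
Q(X,Y,t)&=-\big(\sqrt h\,t-f\cdot X-g\cdot Y\big)^2+P(X,Y),\label{eq:square}\\
P(X,Y)&=|FX|^2+|GY|^2+2\,(FX)^TK\,(GY).
\end{align}
In the variables $FX$ and $GY$ the eigenvalues of $P$ are $1\pm\kappa$, where $\kappa$ runs over the singular values of $K$, and any remaining eigenvalues equal $1$. (This is the classical link between positive block matrices and contractions \cite{Bhatia}.) Hence the simplex is realizable if and only if
\begin{equation}\label{eq:criterion}
\|K\|<1 .
\end{equation}
Here $\|\cdot\|$ is the largest singular value, taken to be zero for an empty matrix.

It remains to solve the conditions $\tau_{ij}>0$. Suppose that $\|K\|<1$, and put
\begin{equation}
r_{ij}=\sqrt{P(-\alpha_i,\beta_j)},\qquad E_{ij}=\sqrt h+f\cdot\alpha_i-g\cdot\beta_j .
\end{equation}
By \eqref{eq:square} we have $\tau_{ij}=E_{ij}^2-r_{ij}^2$, so positivity means $|E_{ij}|>r_{ij}$. If $E_{ij}$ and $E_{ij'}$ had opposite signs, the triangle inequality for the norm $\sqrt P$ would give
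\begin{equation}
|E_{ij}-E_{ij'}|>r_{ij}+r_{ij'}\geq\sqrt{P(0,\beta_j-\beta_{j'})},
\end{equation}
and the edge $\langle b_jb_{j'}\rangle$ would be time-like. The same argument applies to the first index. All the $E_{ij}$ therefore have the sign of their average, which is $\sqrt h$. The $lk$ positivity conditions thus reduce to
\begin{equation}
\theta:=\sqrt h-H(f,g,K)>0,\qquad H(f,g,K)=\max_{ij}\,\big(r_{ij}-f\cdot\alpha_i+g\cdot\beta_j\big).
\end{equation}
The function $H$ is continuous and does not involve $h$. It is non-negative, because it is at least the average of the $r_{ij}$.

Conversely, choose any $\theta>0$, any $f$ and $g$, and any $K$ with $\|K\|<1$. Set $\sqrt h=H+\theta$, $u=\sqrt h\,f$, $v=\sqrt h\,g$, and $M=FKG-fg^T$. Then \eqref{eq:decomp} defines positive numbers
\begin{equation}\label{eq:param}
\tau_{ij}=\big(\theta+H+f\cdot\alpha_i-g\cdot\beta_j\big)^2-r_{ij}^2 ,
\end{equation}
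whose matrix \eqref{eq:K} is the chosen $K$. The two constructions are continuous and inverse to each other.

Finally, the section of the simplex at height $t$ is $(1-t)A\times tB$. Hence $V_0=V_AV_B\,(l-1)!\,(k-1)!/n!$, where a point has unit volume. Equations \eqref{eq:vol0} and \eqref{eq:square} now give
\begin{equation}\label{eq:vol}
V^2=\left[\frac{(l-1)!\,(k-1)!}{n!}\,V_AV_B\right]^2h\,(1+|f|^2)(1+|g|^2)\,\det(I-K^TK).
\end{equation}

We have arrived at our main result: \emph{For any $l$ and $k$, and any Euclidean faces $A$ and $B$, the $(l,k)$ simplex is realizable if and only if $\|K\|<1$. Equation \eqref{eq:param} parametrizes the realizable time-like edge lengths homeomorphically by $n$ free numbers $(\theta,f,g)\in(0,\infty)\times\mathbb{R}^{n-1}$ and an independent $(l-1)\times(k-1)$ matrix $K$ with $\|K\|<1$. The volume is given by \eqref{eq:vol}.}

The last restriction can be removed by writing $K=L(I+L^TL)^{-1/2}$ with $L$ arbitrary, so the space of solutions is homeomorphic to $\mathbb{R}^{lk}$. For $k=1$ the matrix $K$ is empty, and we recover the theorem of \cite{TV}. As a check, take unit space-like edges and all $\tau_{ij}=\tau_0$. Then \eqref{eq:vol} gives $V_{(2,2)}=\sqrt{4\tau_0+2}/12$ and $V_{(3,2)}=\sqrt{12\tau_0+7}/96$, the volumes familiar from Causal Dynamical Triangulations (CDT) \cite{AJL}.

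The result also tells us when the Cayley--Menger determinant suffices on its own. If $\min(l,k)\leq2$, then $K$ has at most one singular value, and \eqref{eq:vol} is positive exactly when $\|K\|<1$. On the other hand, taking $u=v=0$ and $h$ large, we obtain positive $\tau_{ij}$ with any prescribed $K=M$. If $l,k\geq3$ we can let exactly two singular values exceed $1$, with the rest below $1$. Then \eqref{eq:vol} is positive, although the simplex is not realizable. \emph{The sign of the determinant decides realizability if and only if $\min(l,k)\leq2$.} This covers every $(l,k)$ simplex up to $3+1$ dimensions.

\subsection*{Foliated simplices}

Call an $(l,k)$ simplex \emph{foliated} if the restriction $\Gamma$ of $Q$ to the hyperplane $t=0$ is positive definite. By \eqref{eq:Q} this means
\begin{equation}\label{eq:foliated}
\Gamma=\begin{pmatrix}I&M\\ M^T&I\end{pmatrix}>0,\qquad\text{that is,}\qquad\|M\|<1 .
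\end{equation}
By section \ref{sec:generic} a foliated simplex is realizable, whatever $h$, $u$, and $v$ may be. Geometrically, $A$ and $B$ lie in parallel space-like hyperplanes and all the intermediate sections are space-like, as in CDT. For $l,k\geq2$ there are also realizable simplices which are not foliated, for instance those with $K=0$ and $|f||g|>1$.

Adding a constant $c$ to every $\tau_{ij}$ only changes $h$ to $h+c$. For $c>0$ this keeps a foliated simplex foliated. In contrast, suppose that $\|M\|>1$, so that the hyperplane $t=0$ contains a vector with $Q<0$. For large $c$ this vector and $(0,0,1)$ span a negative definite plane, and the simplex is not realizable. Apart from the borderline case $\|M\|=1$, the foliated simplices are therefore exactly those which can be stretched indefinitely in this way.

This leads to a simple sufficient condition. Let the width $w_A$ be the least distance between two points lying on disjoint faces of $A$, and put $w_A=\infty$ if $A$ is a point. For an edge this is the length, and for a triangle it is the shortest altitude. Define $w_B$ likewise, and let
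\begin{equation}
\Delta=\max_{ij}\tau_{ij}-\min_{ij}\tau_{ij}.
\end{equation}
Write $X=\sum_ix_i\alpha_i$ and $Y=\sum_jy_j\beta_j$, with $\sum_i x_i=\sum_j y_j=0$. The normalization $\sum_i|x_i|=2$ says precisely that $X$ is the difference of two points on disjoint faces. Hence $\sum_i|x_i|\leq2|X|/w_A$ in general, and similarly for $Y$. By \eqref{eq:decomp} we have $2X^TMY=\sum_{ij}x_i\tau_{ij}y_j$. Subtracting a constant from the $\tau_{ij}$ does not alter this sum, so
\begin{equation}
|X^TMY|\leq\frac\Delta4\sum_i|x_i|\sum_j|y_j|\leq\frac{\Delta}{w_Aw_B}\,|X|\,|Y| .
\end{equation}
For $l,k\geq2$ equality is attained by taking nonzero $x$ and $y$ that realize the two widths, with $\tau_{ij}=c+\frac12\Delta\,\mathrm{sign}(x_i)\,\mathrm{sign}(y_j)$. If $\Delta>w_Aw_B$ this choice has $\|M\|>1$, and is not realizable for large $c$.

We conclude: \emph{An $(l,k)$ simplex is foliated, and hence realizable, whenever}
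\begin{equation}\label{eq:width}
\max_{ij}T_{ij}^2-\min_{ij}T_{ij}^2<w_A\,w_B .
\end{equation}
\emph{For no choice of $A$ and $B$ does a larger constant guarantee realizability.} For the $(n,1)$ simplex the right-hand side is infinite, which gives the theorem of \cite{TV} once more. A Euclidean question of the same kind was answered by Dekster and Wilker \cite{DW}.

\section{Constraints on the $(2,2)$ and $(3,2)$ simplices}\label{sec:low}

The constrained simplices in $2+1$ and $3+1$ dimensions are, up to time reversal, of type $(l,2)$. Their single constraint can be put in a geometric form by projecting out the hinge $A$, as in the dihedral construction of \cite{DP}. Let $S$ be the length of $B$. For $j=1,2$, the $(l,1)$ calculation of \cite{TV} gives a unique foot $p_j\in\mathbb{R}^{l-1}$ and height $t_j>0$ with
\begin{equation}\label{eq:foot}
t_j^2-|p_j-\alpha_i|^2=\tau_{ij}\qquad(i=1,\dots,l).
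\end{equation}
The components $q_1,q_2$ of $b_1,b_2$ which are $Q$-orthogonal to $A$ form a basis of the normal plane. They satisfy
\begin{equation}
Q(q_j)=-t_j^2,\qquad -2Q(q_1,q_2)=S^2-|p_1-p_2|^2+t_1^2+t_2^2 .
\end{equation}
The simplex is realizable exactly when this plane is Lorentzian, that is, when $|Q(q_1,q_2)|>t_1t_2$. Equation \eqref{eq:foot} gives $|p_1-p_2|<t_1+t_2$, which excludes $Q(q_1,q_2)>t_1t_2$. The complete constraint is therefore
\begin{equation}\label{eq:l2}
|p_1-p_2|^2-(t_1-t_2)^2<S^2 .
\end{equation}

The $(2,2)$ tetrahedron has a further property. Let its space-like edges have lengths $S_1$ and $S_2$. Label their endpoints by $i,j=\pm1$, and write
\begin{equation}
\tau_{ij}=m+i\,x+j\,y+ij\,z .
\end{equation}
Then $h=m+\frac14(S_1^2+S_2^2)$, $u=x/S_1$, $v=-y/S_2$, and $M=2z/(S_1S_2)$. In particular the tetrahedron is foliated when
\begin{equation}
|\tau_{++}-\tau_{+-}-\tau_{-+}+\tau_{--}|<2S_1S_2 .
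\end{equation}
(An inequality of this form appears in \cite{BDQS4}, in a different large-edge limit.) It is realizable when $-\det Q=h(1-M^2)+u^2+v^2-2Muv$ is positive. After the rescaling $\tau\to s\tau$ this quantity becomes
\begin{equation}
\Phi(s)=\frac{S_1^2+S_2^2}{4}+m\,s+\left(\frac{x^2-z^2}{S_1^2}+\frac{y^2-z^2}{S_2^2}\right)s^2+\frac{4z\,(xy-mz)}{S_1^2S_2^2}\,s^3 .
\end{equation}
Positivity of the $\tau_{ij}$ gives $|x|<m$ and $|y|<m$. If the cubic coefficient is positive, then $m|z|<|xy|$. In that case $|z|<\min(|x|,|y|)$, and the quadratic coefficient is positive too. The coefficients therefore change sign at most once. By Descartes' rule $\Phi$ has at most one positive root, counted with multiplicity. Since $\Phi(0)>0$, the inequality $\Phi(1)>0$ implies $\Phi>0$ on $[0,1]$. Thus \emph{a realizable $(2,2)$ tetrahedron stays realizable when all its time-like edges are shortened by a common factor.}

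The $(3,2)$ simplex does not share this property. Let $A$ have vertices $(-1,0)$, $(1,0)$, $(0,1)$, let $S=\frac12$, and take
\begin{equation}\label{eq:example}
(\tau_{i1})=s\,(1,\,1,\,201),\qquad(\tau_{i2})=s\,(7,\,7,\,407).
\end{equation}
(The choice of origin is immaterial in \eqref{eq:foot} and \eqref{eq:l2}.) We find $p_1=(0,100s)$ and $p_2=2p_1$, with $t_1^2=1+s+10^4s^2$ and $t_2^2=1+7s+4\cdot10^4s^2$. At $s=1$ the left-hand side of \eqref{eq:l2} equals $-2$, so the simplex is realizable. At $s=1/100$ it equals $1-(\sqrt{5.07}-\sqrt{2.01})^2>1-0.85^2>\frac14$, so the simplex is not.

\section{Constraints on complete triangulations}\label{sec:global}

Let $\Sigma$ be a closed connected manifold of dimension $n-1$. By a \emph{slab} we mean a finite combinatorial triangulation $\mathcal{T}$ of $\Sigma\times[0,1]$ whose vertices lie on the two boundary slices, and in which every simplex with all its vertices in one slice is contained in that slice. These are the slabs of CDT; compare \cite{AJL,DJ}. Edges within a slice are space-like, and the others are time-like. We need three elementary facts.
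\begin{itemize}
\item[(a)] Every $n$-simplex, and every $(n-1)$-face shared by two $n$-simplices, has vertices in both slices.
\item[(b)] Any two $n$-simplices are joined by a chain of $n$-simplices in which neighbours share an $(n-1)$-face. If the two have an edge in common, the chain can be chosen so that all its members contain that edge.
\item[(c)] Every space-like edge lies in the base of an $(n,1)$ or $(1,n)$ simplex.
\end{itemize}
Fact (a) follows from the definition, and (b) holds in any connected combinatorial manifold. For (c), extend the edge to an $(n-1)$-simplex of its slice and take the adjacent $n$-simplex.

Give both slices a non-degenerate Euclidean geometry, and let $\tau=(\tau_e)$ be the list of values of $T_e^2$ on the time-like edges. The \emph{foliated sector} is
\begin{equation}
\mathcal{F}=\big\{\tau:\ \tau_e>0\text{ for all }e,\quad\|M_\sigma(\tau)\|<1\text{ for all $n$-simplices }\sigma\big\}.
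\end{equation}
Every point of $\mathcal{F}$ is realizable. Since each $M_\sigma$ is linear, $\mathcal{F}$ is open and convex. It contains every positive constant list, whatever the geometry of the slices.

Let $W$ be the common kernel of the maps $M_\sigma$. On any complement of $W$ the function $\max_\sigma\|M_\sigma\|$ is a norm. Writing $\mathcal{B}$ for its open unit ball, we have
\begin{equation}\label{eq:product}
\mathcal{F}=(W+\mathcal{B})\cap\{\tau_e>0\text{ for all }e\},\qquad\mathcal{B}\text{ bounded}.
\end{equation}
So $W$ consists of the directions which are restricted by nothing except positivity, and the remaining directions are bounded.

To identify $W$, recall that a real $1$-cocycle is an antisymmetric function on oriented edges which sums to zero around every triangle. On a single simplex a cocycle takes the value $\phi(b_j)-\phi(a_i)$ on the edge from $a_i$ to $b_j$, for some function $\phi$ on the vertices. Its restriction to the upward time-like edges therefore lies in $W$.

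Conversely, let $\delta\in W$. On each $n$-simplex we can write $\delta_{ij}=\phi(b_j)-\phi(a_i)$, with $\phi$ unique up to a constant. Thus $\delta$ extends uniquely to a cocycle on that simplex. By (a), the time-like edges of a shared $(n-1)$-face connect all its vertices, so the extensions from its two sides agree on it. By (b), all $n$-simplices containing a given edge then assign it the same value. Hence $\delta$ extends uniquely to a cocycle on $\mathcal{T}$.

If $\mathcal{T}$ has $N_0$ vertices, the coboundaries form a space of dimension $N_0-1$. The first real cohomology has dimension $b_1$, the first Betti number of $\Sigma$. This gives the global counterpart of our main result: \emph{For any slab in any dimension, and any Euclidean geometry on its slices, the foliated sector is a non-empty convex set of the form \eqref{eq:product}. Its unconstrained directions are the $1$-cocycles of the slab, and the number of independent ones is}
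\begin{equation}\label{eq:count}
\dim W=N_0-1+b_1 .
\end{equation}
In particular, a ray $\tau+s\delta$, $s\geq0$, starting in $\mathcal{F}$ stays in $\mathcal{F}$ if and only if $\delta$ is a cocycle with $\delta_e\geq0$ on every upward time-like edge. In $1+1$ dimensions $b_1=1$ and a slab has exactly $N_0$ time-like edges. Equation \eqref{eq:count} then says that all of them are free, as found in \cite{LFT}.

We can also let the slices vary, and stack several slabs. The forms $\Gamma_\sigma$ are linear in all the squared lengths, and their positivity implies that the slices are Euclidean. The foliated sector is therefore a convex cone in the space of all squared edge lengths.

In $2+1$ dimensions this determines the homotopy type of the entire configuration space. The $(3,1)$ and $(1,3)$ tetrahedra impose no constraint on $\tau$, and the $(2,2)$ tetrahedra tolerate uniform shortening by section \ref{sec:low}. With $\mu=\max_\sigma\|M_\sigma\|$, the homotopy
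\begin{equation}
\tau\ \longmapsto\ \frac{\tau}{1+s\mu},\qquad0\leq s\leq1,
\end{equation}
therefore stays among realizable configurations. At $s=1$ we have $\|M_\sigma\|\leq\mu/(1+\mu)<1$, so the homotopy ends in the convex foliated sector. Hence \emph{in $2+1$ dimensions the space of all realizable edge lengths on a stack of slabs is contractible, whether the slices are held fixed or allowed to vary.}

Finally, return to one slab with fixed slices, in any dimension. Suppose that it has $N$ $n$-simplices, with total volume $\mathcal{V}=\sum_\sigma V_\sigma$. Following \cite{LFT}, we Wick rotate the cosmological constant $\lambda$ and consider
\begin{equation}\label{eq:Z}
Z(\lambda)=\int_{\mathcal{F}}\ \prod_e d\tau_e\ \prod_\sigma V_\sigma^{\,\nu}\ e^{-\lambda\mathcal{V}},\qquad\nu\geq0 .
\end{equation}
In $3+1$ dimensions the choice $\nu=0$ is the DeWitt measure of that reference. The structure \eqref{eq:product} leads to the following statement, which is proved in appendix \ref{sec:app}: \emph{For every $\lambda>0$ the integral \eqref{eq:Z} converges, and every moment of the time-like edge lengths is finite. As $\lambda\to0$,}
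\begin{equation}\label{eq:scaling}
Z(\lambda)\sim Z_0\,\lambda^{-(N_0+b_1+\nu N)},\qquad\langle\mathcal{V}\rangle\sim\frac{N_0+b_1+\nu N}{\lambda},
\end{equation}
\emph{with $0<Z_0<\infty$.} Thus time-like spikes are suppressed. For $\nu=0$ the exponent depends only on the number of vertices and the topology of space, however many time-like edges are integrated over.

\section{Conclusions}

We have shown that the $(n,1)$ theorem of \cite{TV} is the first case of a statement valid for every $(l,k)$ simplex. There are always $n$ free time-like parameters, and the triangle inequalities say only that one $(l-1)\times(k-1)$ matrix has norm less than one. On a whole slab the free directions of the foliated sector are the $1$-cocycles. This is enough to define the integral over the time-like edges between fixed slices without a cutoff, in $3+1$ and in every other dimension, and to find its scaling at small $\lambda$.

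Two questions remain open. Our convergence result concerns the foliated sector with fixed slices, and does not cover non-foliated configurations or the integration over the slices themselves. Also, although the space of solutions for a single $(3,2)$ simplex is contractible, example \eqref{eq:example} shows that the homotopy used in $2+1$ dimensions fails in $3+1$. We do not know whether the entire configuration space of a four-dimensional slab is always connected.

\appendix
\section{Appendix: Integration over the time-like edges}\label{sec:app}

Throughout, $C$ denotes a positive constant depending only on the slab and the geometry of its slices. Choose a time-like edge $e_0$ belonging to an $(n,1)$ simplex. Let $W_0$ be the subspace of $W$ on which $\delta_{e_0}=0$. Choose a complement of $W_0$ inside the hyperplane $\delta_{e_0}=0$. This is also a complement of $W$ in the whole space, and we use it to define $\mathcal{B}$. Every $\tau\in\mathcal{F}$ is then uniquely of the form
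\begin{equation}
\tau_e=c+\omega_e+\xi_e,\qquad c=\tau_{e_0}>0,\quad\omega\in W_0,\quad\xi\in\mathcal{B},
\end{equation}
and the Jacobian of this change of variables is constant.

We first bound the edge lengths by the volume. Consider an $(n,1)$ or $(1,n)$ simplex with base $A$, and with foot $p$ and height $t$ as in \eqref{eq:foot}. Its volume is $V_A\,t/n$, so $t\leq C\mathcal{V}$. Since $t^2=\tau_i+|p-\alpha_i|^2$, we have $\sqrt{\tau_i}\leq t$ and $|p-\alpha_i|\leq t$. Hence
\begin{equation}
|\tau_i-\tau_{i'}|=\big|\,|p-\alpha_{i'}|^2-|p-\alpha_i|^2\,\big|\leq2t\,|\alpha_i-\alpha_{i'}| .
\end{equation}
It follows that $\sqrt c\leq C\mathcal{V}$. By fact (c) and the boundedness of $\mathcal{B}$, it also follows that the cocycle extending $\omega$ has modulus at most $C(\mathcal{V}+1)$ on every space-like edge.

Let $\|\omega\|$ be the largest of these moduli. This is a norm on $W_0$. Indeed, if it vanishes then $\omega$ is constant on the time-like edges of each $n$-simplex. By (a) and (b) it is then constant on all time-like edges, and $\omega_{e_0}=0$. We have therefore shown that on $\mathcal{F}$
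\begin{equation}\label{eq:coercive}
\sqrt c+\|\omega\|\leq C\,(\mathcal{V}+1).
\end{equation}
Now $\prod_\sigma V_\sigma^{\,\nu}\leq\mathcal{V}^{\nu N}$, and $\mathcal{V}^{\nu N}e^{-\lambda\mathcal{V}/2}$ is bounded. So the integrand of \eqref{eq:Z} is at most a $\lambda$-dependent multiple of
\begin{equation}
\exp\left[-\frac{\lambda\,(\sqrt c+\|\omega\|)}{2C}\right].
\end{equation}
This function is integrable over $(0,\infty)\times W_0\times\mathcal{B}$, even after multiplication by any polynomial in the edge lengths. This proves convergence and the finiteness of all moments.

For the limit $\lambda\to0$, substitute
\begin{equation}
c=c'/\lambda^2,\qquad\omega=\omega'/\lambda .
\end{equation}
Since $\dim W_0=\dim W-1$, the Jacobian is $\lambda^{-(\dim W+1)}=\lambda^{-(N_0+b_1)}$. For each $n$-simplex put $\psi=(u,v)$. Equations \eqref{eq:vol0} and \eqref{eq:Q} give
\begin{equation}
V_\sigma^2=V_0^2\,\det\Gamma\;\big(h+\psi^T\Gamma^{-1}\psi\big).
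\end{equation}
By \eqref{eq:invert}, the matrix $\Gamma$ depends only on $\xi$, while $h-c$ and $\psi$ are affine functions of $(\omega,\xi)$. Let $\psi_\sigma(\omega)$ be the part of $\psi$ which is linear in $\omega$.

Fix $c'>0$, $\omega'\in W_0$, and $\xi\in\mathcal{B}$. For small $\lambda$ all the $\tau_e$ are positive, so the point belongs to $\mathcal{F}$. Moreover,
\begin{equation}
\lambda V_\sigma\ \longrightarrow\ U_\sigma:=V_0\sqrt{\det\Gamma\;\big(c'+\psi_\sigma(\omega')^T\,\Gamma^{-1}\,\psi_\sigma(\omega')\big)}\ >0 .
\end{equation}
For $\lambda\leq1$, inequality \eqref{eq:coercive} gives $\lambda\mathcal{V}\geq(\sqrt{c'}+\|\omega'\|)/C-1$ on $\mathcal{F}$. We may therefore apply dominated convergence, both to $Z$ and to the same integral with a factor $\lambda\mathcal{V}$ inserted. Put $\gamma=N_0+b_1+\nu N$, and absorb the constant Jacobian into the measure in
\begin{equation}
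J(s)=\int_0^\infty dc'\int_{W_0}d\omega'\int_{\mathcal{B}}d\xi\ \prod_\sigma U_\sigma^{\,\nu}\ \exp\Big(-s\sum_\sigma U_\sigma\Big).
\end{equation}
We obtain
\begin{equation}
\lambda^\gamma Z(\lambda)\to J(1)\in(0,\infty),\qquad\lambda\langle\mathcal{V}\rangle\to-J'(1)/J(1).
\end{equation}
Under $(c',\omega')\to(s^2c',s\,\omega')$ each $U_\sigma$ is multiplied by $s$. Hence $J(s)=s^{-\gamma}J(1)$ and $-J'(1)/J(1)=\gamma$. This proves \eqref{eq:scaling}, with $Z_0=J(1)$.

\begin{thebibliography}{99}
\bibitem{LFT} K.~Tate and M.~Visser, ``Fixed-topology Lorentzian triangulations: Quantum Regge Calculus in the Lorentzian domain'', JHEP \textbf{1111} (2011) 072, \texttt{arXiv:1108.4965}.
\bibitem{TV} K.~Tate and M.~Visser, ``Realizability of the Lorentzian $(n,1)$-simplex'', \texttt{arXiv:1110.5694}.
\bibitem{ADP} S.~K.~Asante, B.~Dittrich, and J.~Padua-Arg\"uelles, ``Effective spin foam models for Lorentzian quantum gravity'', \texttt{arXiv:2104.00485}.
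\bibitem{Jia} D.~Jia, ``Complex, Lorentzian, and Euclidean simplicial quantum gravity: numerical methods and physical prospects'', \texttt{arXiv:2110.05953}.
\bibitem{AB} S.~K.~Asante and B.~Borgolte, ``Causal structure and topology change in (2+1)-dimensional simplicial gravity'', \texttt{arXiv:2507.10697}.
\bibitem{BDQS3} J.~Borissova, B.~Dittrich, D.~Qu, and M.~Schiffer, ``Spikes and spines in 3D Lorentzian simplicial quantum gravity'', \texttt{arXiv:2406.19169}.
\bibitem{BDQS4} J.~Borissova, B.~Dittrich, D.~Qu, and M.~Schiffer, ``Spikes and spines in 4D Lorentzian simplicial quantum gravity'', \texttt{arXiv:2407.13601}.
\bibitem{DP} B.~Dittrich and J.~Padua-Arg\"uelles, ``Causal structure and light-conical singularities in Lorentzian simplicial quantum gravity'', \texttt{arXiv:2608.18216}.
\bibitem{Schoenberg} I.~J.~Schoenberg, ``Remarks to Maurice Fr\'echet's article\,\dots'', Ann.\ Math.\ \textbf{36} (1935) 724.
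\bibitem{Bhatia} R.~Bhatia, \emph{Positive Definite Matrices} (Princeton University Press, 2007), section 1.3.
\bibitem{AJL} J.~Ambj{\o}rn, J.~Jurkiewicz, and R.~Loll, ``Dynamically triangulating Lorentzian quantum gravity'', Nucl.\ Phys.\ B \textbf{610} (2001) 347, \texttt{hep-th/0105267}.
\bibitem{DW} B.~V.~Dekster and J.~B.~Wilker, ``Edge lengths guaranteed to form a simplex'', Arch.\ Math.\ \textbf{49} (1987) 351.
\bibitem{DJ} B.~Durhuus and T.~Jonsson, ``Exponential bounds on the number of causal triangulations'', \texttt{arXiv:1408.2101}.
\end{thebibliography}

\end{document}
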